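\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\les}{\lesssim}
\newcommand{\cj}{\overline}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of LWP for the 2-$d$ quadratic NLS]
{A short proof of local well-posedness in $L^2$ for the two-dimensional
periodic quadratic nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

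\subjclass[2020]{35Q55}
\keywords{nonlinear Schr\"odinger equation; well-posedness; convolution inequality}

\begin{abstract}
Liu and Oh proved that the Schr\"odinger equation on $\T^2$ with
nonlinearity $|u|^2$ is locally well-posed in $L^2(\T^2)$. We give a short
proof from first principles, with uniqueness in a class that contains
theirs. The proof uses no Strichartz estimate, no modulation decomposition
and no number theory. It rests on one time-independent convolution
inequality, which follows from the Cauchy--Schwarz inequality and from
covering an annular sector by unit discs.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the quadratic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
\begin{cases}
i\partial_t u+\Delta u=|u|^2,\\
u|_{t=0}=u_0,
\end{cases}
\end{equation}
on $\T^2=(\R/\Z)^2$. If $u\in C(I;L^2(\T^2))$ for an interval $I$, then
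$|u|^2\in C(I;L^1(\T^2))$, and we understand \eqref{NLS} in the sense of
distributions.

Bourgain's $L^4$-Strichartz estimate \cite{Bo} gives local well-posedness
of \eqref{NLS} in $H^s(\T^2)$ for $s>0$. It misses $s=0$ because of a
frequency-dependent loss, whose exact size was found by Herr and Kwak
\cite{HK}. For $s<0$ the problem is ill-posed \cite{K19}. The endpoint
$s=0$ was settled by Liu and Oh \cite{LO}, who proved a bilinear estimate in
the $X^{s,b}$-spaces. Their proof combines Bourgain's estimate with a
bilinear Strichartz estimate and a lattice point lemma from \cite{K13}, and
distinguishes cases according to the sizes of the resonance function, the
frequencies and the modulations. A second route is provided by a recent
preprint of Yang \cite[Theorem~1.5]{Ya}, which builds on \cite{DFGGL} to
prove the lossless $L^p$-Strichartz estimate on $\T^2$ for all $p<4$. That
result goes well beyond what \eqref{NLS} requires. Its proof is a recursion
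for non-integer moments over residue classes modulo powers of three.

We prove the theorem of Liu and Oh without any of these tools. The space
$Z(I)\subset C(I;L^2(\T^2))$ in the statement is defined in
Subsection~\ref{SUB:Z}.

\begin{theorem}\label{THM}
The equation \eqref{NLS} is locally well-posed in $L^2(\T^2)$. Namely,
there is $c>0$ such that the following holds for every $R>0$, with
$T=c\min(1,R^{-2})$. If $\|u_0\|_{L^2}\le R$, then \eqref{NLS} has a solution
\[
u\in Z([-T,T])\subset C([-T,T];L^2(\T^2)),
\]
which depends on $u_0$ in a Lipschitz manner. It is the only solution in
$Z([-T,T])$, and this space contains $X^{0,b}_T$ for every $b>\frac12$.
\end{theorem}

In \cite{LO}, uniqueness is obtained in $X^{0,b}_T$ with $b$ slightly larger
than $\frac12$, so the uniqueness statement above includes that one. For the
sake of comparison, we check in Remark~\ref{REM:X} that our solution belongs
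to this smaller space as well.

Theorem~\ref{THM} is a consequence of the following inequality on the
frequency lattice $\Lambda=2\pi\Z^2$.

\begin{proposition}\label{PROP}
For all nonnegative $f,g,h\in\ell^2(\Lambda)$,
\begin{equation}\label{conv}
\sum_{n,m\in\Lambda}\frac{f(n)\,g(m)\,h(n+m)}{\jb{n\cdot m}^{1/2}}
\les\|f\|_{\ell^2}\|g\|_{\ell^2}\|h\|_{\ell^2}.
\end{equation}
\end{proposition}

The connection with \eqref{NLS} is as follows. In the interaction
representation, the frequencies $n+m$ and $m$ drive the frequency $n$ with
the phase $e^{-2it\,n\cdot m}$. Integrating this phase against a function
with half a derivative in time gains a factor $\jb{n\cdot m}^{-1/2}$, and
the integral again has half a derivative. We can therefore estimate each
interaction separately and add up the results by \eqref{conv}.

To see why \eqref{conv} holds without loss, consider the resonant terms
$n\cdot m=0$. The Cauchy--Schwarz inequality reduces their estimate to
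counting, for fixed $m\neq0$ and $k$, the solutions $n$ of
$n\cdot m=n\cdot(k-n)=0$. These lie on a line and on a circle, so there are
at most two. We treat all the terms in this way, by thickening the line and
the circle.

Several of the ideas have precedents. The use of the near perpendicularity
of $n$ and $m$ is the central point of \cite{LO}, where it is traced to
\cite{Ta,CKSTT}; here it handles the non-resonant terms too. Reducing a
convolution estimate to counting by Cauchy--Schwarz is standard \cite{Ta}.
Spatial estimates with half a power of the resonance function in the
denominator are the hypothesis (A1) of Kishimoto's abstract theory
\cite{K19b}, which produces weak solutions from them by infinitely many
normal form reductions; see \cite{COS} for related criteria. Taking a norm
in time before the $\ell^2$-norm in frequency follows the $Y^s$-spaces of
Herr, Tataru and Tzvetkov \cite{HTT}, and H\"older regularity in time of the
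interaction representation was used by Gubinelli \cite{Gu}. Our contribution
is the inequality \eqref{conv}, together with a norm in which it closes the
iteration directly.

\begin{remark}
(i) We only use that $\Lambda$ is a lattice whose nonzero elements have
length at least one. After a rescaling, Theorem~\ref{THM} thus holds on
every flat two-dimensional torus.

\smallskip\noindent
(ii) The exponent $\frac12$ in \eqref{conv} cannot be lowered, as one sees
by taking $f=g=h$ to be the indicator function of a large disc.

\smallskip\noindent
(iii) As in \cite{LO}, uniqueness is proved in an auxiliary space and not in
the whole of $C([-T,T];L^2(\T^2))$. Our argument does not yield a linear
Strichartz estimate.
\end{remark}

\section{Notation and preliminary lemmas}

\subsection{Notation}
We set $\jb{x}=(1+|x|^2)^{1/2}$, and write $A\les B$ or $A=O(B)$ when
$|A|\le CB$ for an absolute constant $C$. Dyadic numbers are
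$1,2,4,\dots$. Sums over frequencies run over $\Lambda$, and
$\omega_n=n/|n|$ for $n\ne0$. The letter $I$ stands for a compact interval
of length $|I|\le1$, and $I_\eta=I\cap(I-\eta)$.

\subsection{A counting lemma}
The following lemma describes the intersection of a thickened line with a
thickened circle.

\begin{lemma}\label{LEM:count}
Let $M,\rho\ge1$, and let $m,k\in\R^2$ satisfy $|m|\ge M$ and $|k|\le4M$.
Then the set
\[
\A=\big\{n\in\Lambda\setminus\{0\}:\ |\omega_n\cdot m|\le2\rho,\ \
|\omega_n\cdot(k-n)|\le2\rho\big\}
\]
meets only $O(\rho)$ of the annuli $\{r\le|n|<r+1\}$, $r=1,2,\dots$, and has
$O(1+r\rho/M)$ points in the $r$-th one.
\end{lemma}

\begin{proof}
Let $e$ be a unit vector perpendicular to $m$. The first condition gives
$\omega_n=\pm e+O(\rho/M)$. The part of the $r$-th annulus in these
directions is covered by $O(1+r\rho/M)$ unit discs, each containing $O(1)$
lattice points. The second condition and $|k|\le 4M$ give
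$|n|=\omega_n\cdot k+O(\rho)=\pm e\cdot k+O(\rho)$, which leaves $O(\rho)$
values of $r$.
\end{proof}

\subsection{The function space}\label{SUB:Z}
Let $E(I)$ be the space of continuous functions $F:I\to\mathbb{C}$ for which
\[
\|F\|_{E(I)}=\sup_I|F|
+\sup_{\eta>0}\eta^{-1/2}\|F(\cdot+\eta)-F\|_{L^2(I_\eta)}
\]
is finite. This is a Banach space, and its norm does not increase under
restriction to a subinterval. Directly from the definition,
\begin{equation}\label{alg}
\|F\cj G\|_{E(I)}\le\|F\|_{E(I)}\|G\|_{E(I)},
\end{equation}
and, if $G$ vanishes at some point of $I$,
\begin{equation}\label{hol}
\|G\|_{E(I)}\le2|I|^{1/2}\sup_{s\ne t}\frac{|G(t)-G(s)|}{|t-s|^{1/2}}.
\end{equation}

We associate with $u\in C(I;L^2(\T^2))$ its interaction representation
$v=(v_n)_{n\in\Lambda}$, defined by
\[
u(t,x)=\sum_n v_n(t)\,e^{in\cdot x-it|n|^2},
\]
and let $Z(I)$ consist of those $u$ for which
\[
\|u\|_{Z(I)}=\|v\|_{\ell^2E(I)}=\Big(\sum_n\|v_n\|_{E(I)}^2\Big)^{1/2}<\infty.
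\]
By dominated convergence, every $v$ in the Banach space $\ell^2E(I)$ arises
from such a $u$, and $\sup_I\|u(t)\|_{L^2}\le\|u\|_{Z(I)}$.

In this notation, the $X^{0,b}$-norm of a function on $\R\times\T^2$ is
$(\sum_n\|v_n\|_{H^b(\R)}^2)^{1/2}$, and $X^{0,b}_T$ is the space of
restrictions to $[-T,T]$. For $b>\frac12$ we have
$\|F\|_{E(I)}\le C_b\|F\|_{H^b(\R)}$, by Sobolev's embedding, Plancherel's
theorem and the bound $|e^{i\eta\sigma}-1|\les|\eta\sigma|^{1/2}$. Hence
\begin{equation}\label{emb}
X^{0,b}_T\subset Z([-T,T]),\qquad b>\tfrac12.
\end{equation}

The next lemma is proved by the classical half-period shift that gives the
Riemann--Lebesgue lemma.

\begin{lemma}\label{LEM:osc}
For $F\in E(I)$, $\lambda\in\R$ and $[s,t]\subset I$,
\[
\Big|\int_s^te^{i\lambda\tau}F(\tau)\,d\tau\Big|
\les\frac{|t-s|^{1/2}}{\jb{\lambda}^{1/2}}\,\|F\|_{E(I)}.
\]
\end{lemma}

\begin{proof}
If $t-s\le\pi/\jb{\lambda}$, the trivial bound $(t-s)\sup|F|$ suffices.
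Otherwise $|\lambda|>1$, since $t-s\le1$. Put $\delta=\pi/|\lambda|$. The
trivial bound still suffices if $t-s\le\delta$, so let $t-s>\delta$. Since
$e^{i\lambda\delta}=-1$,
\begin{equation}\label{shift}
2\int_s^te^{i\lambda\tau}F\,d\tau
=\Big(\int_s^{s+\delta}+\int_{t-\delta}^t\Big)e^{i\lambda\tau}F\,d\tau
+\int_s^{t-\delta}e^{i\lambda\tau}\big(F(\tau)-F(\tau+\delta)\big)\,d\tau.
\end{equation}
The first term is at most $2\delta\sup|F|$. By Cauchy--Schwarz, the second
is at most $(t-s)^{1/2}\delta^{1/2}\|F\|_{E(I)}$. As
$\delta\le(t-s)^{1/2}\delta^{1/2}$, the lemma follows.
\end{proof}

\section{Proof of Proposition \ref{PROP}}\label{SEC:conv}

All norms in this section are $\ell^2$-norms. By symmetry, we may restrict
the sum in \eqref{conv} to $|n|\le|m|$. The terms with $n=0$ contribute at
most $f(0)\|g\|\|h\|$. We sort the others by the length of $m$ and by its
component along $n$. For dyadic $M$ and $\rho$, let
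\[
\D=\D_{M,\rho}=\big\{(n,m):\ 0<|n|\le|m|,\ \ M\le|m|<2M,\ \
\rho\le1+|\omega_n\cdot m|<2\rho\big\},
\]
and let $S_{M,\rho}$ be the corresponding part of the sum. The set $\D$ is
empty unless $\rho\le2M$, and on $\D$ we have
\[
\jb{n\cdot m}\gtrsim W(n):=1+(\rho-1)|n|.
\]
Applying the Cauchy--Schwarz inequality first in $m$ and then in $n$, we get
\begin{equation}\label{CS}
\begin{split}
S_{M,\rho}
&\les\sum_n\frac{f(n)}{W(n)^{1/2}}
\Big(\sum_m\ind_\D(n,m)\,g(m)^2\Big)^{1/2}
\Big(\sum_k\ind_\D(n,k-n)\,h(k)^2\Big)^{1/2}\\
&\le\|f\|\,\|g\|\,\|h\|\,\sup_{m,k}K(m,k)^{1/2},
\end{split}
\end{equation}
where
\[
K(m,k)=\sum_n\frac{\ind_\D(n,m)\,\ind_\D(n,k-n)}{W(n)}.
\]

Suppose that $K(m,k)\ne0$. Then $|m|\ge M$ and $|k|\le4M$, and each $n$ that
contributes satisfies $|n|<2M$ and lies in the set $\A$ of
Lemma~\ref{LEM:count}. Thus, with $r$ ranging over $O(\rho)$ distinct
integers in $[1,2M]$,
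\[
K(m,k)\les\sum_r\frac{1+r\rho/M}{1+(\rho-1)r}
\les\frac{\log(2\rho)}{\rho}+\frac{\rho}{M}.
\]
Indeed, each summand is $O(1)$ when $\rho=1$, and is
$O\big(\frac1{\rho r}+\frac1M\big)$ when $\rho\ge2$. The square roots of
these bounds have a bounded sum over dyadic $\rho\le2M$. Therefore
\begin{equation}\label{SM}
S_M:=\sum_\rho S_{M,\rho}\les\|f\|\,\|g\|\,\|h\|.
\end{equation}

It remains to sum over $M$. Let $f_M,g_M,h_M$ be the restrictions of $f,g,h$
to the annulus $\{M/2\le|\cdot|\le4M\}$. In every term of $S_M$, this
annulus contains $m$ and at least one of $n$ and $n+m$. Applying \eqref{SM}
to $(f_M,g_M,h)$ and to $(f,g_M,h_M)$, we conclude that
\[
\sum_MS_M\les\sum_M\|g_M\|\big(\|f_M\|\,\|h\|+\|f\|\,\|h_M\|\big)
\les\|f\|\,\|g\|\,\|h\|.
\]
This proves Proposition~\ref{PROP}.\qed

\section{Local well-posedness in $L^2$}

We now prove Theorem~\ref{THM}. For $t_0\in I$ and $v,w\in\ell^2E(I)$, define
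\[
\B_{t_0}(v,w)_n(t)=-i\sum_m\int_{t_0}^t
e^{-2i\tau\,n\cdot m}\,v_{n+m}(\tau)\,\cj{w_m(\tau)}\,d\tau.
\]
The series converges absolutely by Cauchy--Schwarz. Take Fourier
coefficients in \eqref{NLS} and use $|n|^2+|m|^2-|n+m|^2=-2n\cdot m$. This
shows that $u\in Z(I)$, with $0\in I$, solves \eqref{NLS} if and only if its
interaction representation satisfies
\begin{equation}\label{Duh}
v=\Gamma(v):=\widehat{u_0}+\B_0(v,v).
\end{equation}
Here $\widehat{u_0}$ is constant in time, so its norm in $\ell^2E(I)$ is
$\|u_0\|_{L^2}$.

By Lemma~\ref{LEM:osc} and \eqref{alg}, for $s,t\in I$,
\begin{equation}\label{incr}
\frac{|\B_{t_0}(v,w)_n(t)-\B_{t_0}(v,w)_n(s)|}{|t-s|^{1/2}}
\les\sum_m\frac{\|v_{n+m}\|_{E(I)}\|w_m\|_{E(I)}}{\jb{n\cdot m}^{1/2}}.
\end{equation}
By Proposition~\ref{PROP} and duality, the $\ell^2_n$-norm of the right-hand
side is $O(\|v\|_{\ell^2E(I)}\|w\|_{\ell^2E(I)})$. Since $\B_{t_0}(v,w)$
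vanishes at $t_0$, \eqref{hol} gives
\begin{equation}\label{bil}
\|\B_{t_0}(v,w)\|_{\ell^2E(I)}
\le C_0|I|^{1/2}\|v\|_{\ell^2E(I)}\|w\|_{\ell^2E(I)}.
\end{equation}

Let $I=[-T,T]$ with $T=c\min(1,R^{-2})$, where $c$ is so small that
$|I|\le1$ and $8C_0|I|^{1/2}R\le1$. By \eqref{bil}, $\Gamma$ maps the closed
ball of radius $2R$ in $\ell^2E(I)$ to itself and has Lipschitz constant at
most $\frac12$ there. Its fixed point gives a solution $u\in Z(I)$. The
solutions obtained from two data $u_0,u_0'$ of norm at most $R$ satisfy
$\|u-u'\|_{Z(I)}\le2\|u_0-u_0'\|_{L^2}$.

Finally, let $v,w\in\ell^2E(I)$ be any two solutions of \eqref{Duh}, and
suppose that $v(t_0)=w(t_0)$. Then
$v-w=\B_{t_0}(v-w,v)+\B_{t_0}(w,v-w)$. On a subinterval $J\ni t_0$,
\eqref{bil} gives
\[
\|v-w\|_{\ell^2E(J)}\le C_0|J|^{1/2}
\big(\|v\|_{\ell^2E(I)}+\|w\|_{\ell^2E(I)}\big)\|v-w\|_{\ell^2E(J)}.
\]
Hence $v=w$ on $J$ whenever $|J|$ is below a threshold independent of $t_0$.
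Starting from $t_0=0$, finitely many steps show that $v=w$ on $I$. Together
with \eqref{emb}, this completes the proof of Theorem~\ref{THM}.\qed

\begin{remark}\label{REM:X}
Although Theorem~\ref{THM} does not require it, we verify that the solution
lies in $X^{0,b}_T$ for $\frac12<b<\frac8{15}$. Constants may now depend on
$u$. By \eqref{incr}, the sequence of H\"older norms
$f(n)=\|v_n\|_{C^{1/2}(I)}$ is in $\ell^2$. By the characterization of $H^b$
through differences, it is enough to show that
\[
\|v(\cdot+\eta)-v\|_{L^2(I_\eta;\ell^2)}\les\eta^{8/15},\qquad0<\eta<1.
\]
Use \eqref{Duh} to write $v_n(t+\eta)-v_n(t)$ as a sum over $m$ of integrals
over $[t,t+\eta]$. Put $L=\eta^{-16/15}$ and $N=\eta^{-3/5}$.

If $|n\cdot m|>L$, then by \eqref{shift} (or trivially, if $\eta$ is less
than the half-period) the integral is
\[
\les\big(|n\cdot m|^{-1}+\eta|n\cdot m|^{-1/2}\big)f(n+m)f(m)
\les\eta^{8/15}\jb{n\cdot m}^{-1/2}f(n+m)f(m),
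\]
and Proposition~\ref{PROP} applies.

If $|n\cdot m|\le L$ and $|n|,|m|>N$, we bound the integral by
$\eta f(n+m)f(m)$. Up to exchanging $n$ and $m$, these pairs lie in sets
$\D_{M,\rho}$ with $\rho\les L/N$. With $W$ replaced by $1$,
Lemma~\ref{LEM:count} gives $K\les\rho^2$ in \eqref{CS}. Summing as in
Section~\ref{SEC:conv}, we obtain the bound $\eta L/N=\eta^{8/15}$.

The remaining pairs contribute at most $\eta Q^{1/2}$, where, with the sum
restricted to these pairs,
\[
Q=\sum_n\Big\|\sum_me^{-2it\,n\cdot m}v_{n+m}\cj{v_m}\Big\|_{L^2(I)}^2
\les\sum_{n,m,m'}
\frac{f(n+m)f(m)f(n+m')f(m')}{\jb{n\cdot(m-m')}^{1/2}}
\]
by Lemma~\ref{LEM:osc}. In the last sum either $|n|\le N$, or else $|n|>N$
and $|m|,|m'|\le N$. By $2xy\le x^2+y^2$ and symmetry, we may replace the
numerator by $f(m)^2f(n+m')^2$ in the first case and by $f(m)^2f(n+m)^2$ in
the second. Thus
\[
Q\les\sup_d\sum_{|n|\le N}\jb{n\cdot(n+d)}^{-1/2}
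+\sup_{n\ne0,\,m}\ \sum_{|m'|\le N}\jb{n\cdot(m-m')}^{-1/2}\les N^{3/2}.
\]
For the last step, sum first in one coordinate, using
$\sum_{j\in\Z,\,|j|\le N}\jb{P(j)}^{-1/2}\les N^{1/2}$ for any polynomial
$P$ of degree one or two whose leading coefficient has modulus at least one.
Since $\eta N^{3/4}=\eta^{11/20}\le\eta^{8/15}$, the claim follows.
\end{remark}

\end{document}
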